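\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\str}[1]{\mathbb{#1}}
\newcommand{\csp}{\mathrm{CSP}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\bits}{\{0,1\}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Words}{Words}

\title{\bf Intermediate constraint satisfaction problems\\ in monadic second-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Monadic second-order logic (MSO) defines every constraint satisfaction problem (CSP) with a finite template, and many with an infinite one. We show that the dichotomy between P and NP-complete does not extend to the MSO-definable CSPs in NP, unless $\mathrm P=\mathrm{NP}$. In fact we determine all possible complexities: a language is polynomial-time Turing equivalent to an MSO-definable CSP if and only if it belongs to the polynomial hierarchy. We also characterize the many-one degrees. The CSPs can be taken to have $\omega$-categorical digraphs as templates. The main tool is an MSO-definable equivalence relation, preserved by homomorphisms, modulo which a structure with $N$ elements contains at most $N^2$ sequences of levels of complete binary trees of any given height.
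\end{abstract}

\section{Introduction}

The constraint satisfaction problem of a relational structure $\str B$, called its template, asks whether a given finite structure has a homomorphism to $\str B$. Graph colouring, Boolean satisfiability with clauses of bounded length, and acyclicity of digraphs are all of this form. By Ladner's theorem \cite{Ladner}, if $\mathrm P\ne\mathrm{NP}$ then NP contains \emph{intermediate} problems, which are neither in P nor NP-hard. By the theorem of Bulatov \cite{Bulatov} and Zhuk \cite{Zhuk}, no CSP with a finite template is intermediate.

Feder and Vardi \cite{FV} conjectured this dichotomy while looking for a large logic that avoids intermediate problems. Their candidate was MMSNP, a fragment of monadic second-order logic (MSO) whose syntax guarantees closure under inverse homomorphisms. It inherits the dichotomy from finite templates \cite{FV,Kun}, and its CSPs have templates that are $\omega$-categorical \cite{BD}. Bodirsky, Kn\"auer and Rudolph \cite{BKR} showed that the latter property does not depend on the restricted syntax: every CSP that is definable in MSO has an $\omega$-categorical template. The MSO-definable CSPs are thus finitely presented problems to which the algebraic theory of constraint satisfaction applies \cite{Book}. It is natural to ask whether those that lie in NP satisfy the dichotomy as well.

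Outside NP, $\omega$-categorical templates are known to behave wildly. Bodirsky and Grohe \cite{BG} constructed coNP-intermediate ones, assuming $\mathrm P\ne\mathrm{NP}$. There are examples of arbitrarily high complexity \cite{GJKMP}, and Guzm\'an Pro and Rydval \cite{GR} found complete problems for each level of the polynomial hierarchy. Bodirsky, Bradley-Williams, Hrushovski and Spiess \cite{BBHS} recently gave stable templates with undecidable CSPs. None of these constructions yields an intermediate problem in NP. Question~1 of \cite{BBHS} asks for one even without any requirement of definability.

Here we show that the dichotomy fails for MSO, and that MSO-definable CSPs realize every complexity that is not excluded for trivial reasons. For a language $L\subseteq\bits^*$, let $L^\wedge$ be the set of finite lists of words all of whose entries belong to $L$.

\begin{theorem}\label{thm:main}
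Let $L\ne\bits^*$ be a language in the polynomial hierarchy. There is an $\omega$-categorical digraph $\str H$ such that $\csp(\str H)$ is definable in MSO and is polynomial-time many-one equivalent to $L^\wedge$.
\end{theorem}

\begin{corollary}\label{cor:intermediate}
If $\mathrm P\ne\mathrm{NP}$, then some MSO-definable CSP of digraphs belongs to NP and is neither in P nor NP-hard, even under Turing reductions.
\end{corollary}

As in \cite{BG}, we encode words by finite patterns and forbid the patterns of the words outside $L$. Such a condition quantifies universally over the patterns in the input, so its natural home is coNP. To place it in NP we want to list, in polynomial time, all the words whose patterns occur. This has to work for arbitrary inputs, where overlapping patterns may combine in superpolynomially many ways. Our patterns are complete binary trees divided into levels. In Section~\ref{sec:count} we define the levels of an arbitrary structure so that only quadratically many sequences of levels of each length support a tree. In Section~\ref{sec:tame} we use this bound to list the words. In Section~\ref{sec:mso} we show that the levels also let an MSO sentence read the words and test them for membership in $L$.

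Binary trees with common splitting levels are central to the recent counterexamples to the Ramsey expansion conjecture \cite{BHK} and to Thomas' conjecture \cite{CFKP}, and we borrow the name \emph{block} from the latter. Inside one tree with linearly ordered levels, bounds of the kind we need are familiar from order shattering \cite{ARS}. Our bound assumes no ambient tree and no order.

The Bodirsky--Pinsker conjecture \cite{BPP} predicts a dichotomy for a different family of finitely presented templates, the first-order reducts of finitely bounded homogeneous structures. Our results do not refute it. We prove in Section~\ref{sec:optimal} that our examples lie outside its scope.

\section{Preliminaries}

\paragraph{Structures and CSPs.}
Signatures are finite and relational. A homomorphism is a mapping between domains that preserves each relation. We write $\csp(\str B)$ for the class of finite structures with a homomorphism to $\str B$. A class of finite structures is \emph{closed under inverse homomorphisms} if it contains every finite structure that has a homomorphism to one of its members. Every CSP has this property, and is also closed under disjoint unions. A finite or countable structure is \emph{$\omega$-categorical} if, for each $n$, its automorphism group has finitely many orbits on $n$-tuples.

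\paragraph{Logic.}
MSO extends first-order logic by quantification over sets of elements. We use freely that the transitive closure of an MSO-definable binary relation is MSO-definable. We need the following result.

\begin{theorem}[\cite{BKR}]\label{thm:bkr}
A non-empty MSO-definable class of finite structures that is closed under inverse homomorphisms and disjoint unions equals $\csp(\str B)$ for some $\omega$-categorical structure $\str B$.
\end{theorem}

Without closure under disjoint unions, \cite{BKR} gives a finite union of such CSPs. With it, the class equals one of them: otherwise pick a member outside each, and take their disjoint union.

\paragraph{Complexity.}
All reductions run in polynomial time, and $\le_m$ denotes many-one reducibility. Strings that do not encode an input are no-instances. We write PH for the polynomial hierarchy. A non-empty binary word is viewed as the ordered set of its positions, with a unary predicate for the letter~$1$. By the theorems of Fagin \cite{Fagin} and Stockmeyer \cite{Stockmeyer}, a set of non-empty words belongs to PH if and only if it is definable in second-order logic, and every MSO-definable class of finite structures belongs to PH.

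\section{Counting profiles of blocks}\label{sec:count}

Let $\Sigma$ consist of binary symbols $E_0$, $E_1$ and $S$, and unary symbols $P_0$, $P_1$ and $T$. In the intended structures, $E_0$ and $E_1$ lead to the two children of a node, $S$ joins nodes of the same depth, $P_0$ and $P_1$ label the leaves, and $T$ marks the root. The definitions below apply, however, to every finite $\Sigma$-structure $\str I$.

Put $E=E_0\cup E_1$. For an element $z$ and $b\in\bits$, let $D_b(z)$ be the set of endpoints of the non-empty directed $E$-walks from $z$ whose first edge is in $E_b$. For a set $Z$, put $D_b(Z)=\bigcup_{z\in Z}D_b(z)$. Elements $z$ and $z'$ are \emph{$b$-adjacent} if $D_b(z)\cap D_b(z')\ne\emptyset$. A non-empty set $Z$ is \emph{doubly connected} if $0$-adjacency and $1$-adjacency each induce a connected graph on $Z$.

Singletons are doubly connected, and so is the union of two intersecting doubly connected sets. Hence the maximal doubly connected sets partition the domain. We call them \emph{clusters}. Let $\sim$ be the least equivalence relation that contains $S$ and relates any two elements of the same cluster. Its classes are the \emph{levels} of $\str I$, and $[z]$ is the level of $z$.

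A \emph{block} of height $n\ge0$ is a mapping $t$ from $\bits^{\le n}$ to the domain of $\str I$ such that
\begin{enumerate}\itemsep=0pt
\item $E_b(t(u),t(ub))$ holds whenever $|u|<n$ and $b\in\bits$, and
\item $t(u)\sim t(v)$ whenever $|u|=|v|$.
\end{enumerate}
Its \emph{root} is $t(\varepsilon)$, and its \emph{leaves} are the elements $t(u)$ with $|u|=n$. Its \emph{profile} is the sequence $([t(\varepsilon)],[t(0)],\ldots,[t(0^n)])$. If $n\ge1$, its \emph{halves} are the blocks $u\mapsto t(0u)$ and $u\mapsto t(1u)$. Note that the two halves have the same profile.

We index the letters $w_u$ of a binary word $w$ of length $2^n$ by the strings $u\in\bits^n$, in lexicographic order. A block $t$ of height $n$ \emph{spells} $w$ if $P_{w_u}(t(u))$ holds for every $u\in\bits^n$. A block may spell several words, or none.

\begin{example}[Running example]\label{ex:tree}
For a word $w$ of length $2^n$, let $\str T_w$ be the following structure on $\bits^{\le n}$. The relation $E_b$ consists of the pairs $(u,ub)$. The relation $S$ leads from each string to the lexicographically next string of the same length, if there is one. The predicate $P_b$ holds of the $u\in\bits^n$ with $w_u=b$, and $T$ holds of $\varepsilon$ only. The identity mapping is a block that spells $w$. \qed
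\end{example}

\begin{theorem}\label{thm:count}
In a $\Sigma$-structure with $N$ elements, the blocks of any given height have at most $N^2$ distinct profiles.
\end{theorem}

The next example shows what the clusters are for.

\begin{example}
Replace each element $u$ of $\str T_w$ by copies $(u,1),\ldots,(u,m)$. Put an $E_b$-edge from every copy of $u$ to every copy of $ub$, and an $S$-edge from $(u,j)$ to $(v,j)$ whenever $S(u,v)$ holds. If levels were generated by $S$ alone, there would be $m^{n+1}$ profiles of height $n$ on fewer than $2^{n+1}m$ elements. For $m=2^n$ this is superpolynomial. But the copies of an inner node have the same sets $D_0$ and $D_1$, so they lie in one cluster. Only the level of the leaves remains to be chosen, and there are $m$ profiles. \qed
\end{example}

The theorem rests on the first of the following properties of clusters.

\begin{lemma}\label{lem:clusters}
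The following hold for finite $\Sigma$-structures.
\begin{enumerate}\itemsep=0pt
\item The sets $D_0(C)\times D_1(C)$, where $C$ ranges over the clusters, are pairwise disjoint.
\item Every homomorphism preserves $\sim$.
\item The relation $\sim$ is computable in polynomial time.
\item The relation $\sim$ is defined by a fixed MSO formula.
\end{enumerate}
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For a set $W$ of elements, let $f_n(W)$ be the number of profiles of blocks of height $n$ all of whose leaves lie in $W$. We show that $f_n(W)\le|W|^2$ for every $W$, by induction on $n$. Clearly $f_0(W)\le|W|\le|W|^2$.

Let $n\ge1$, and put $W_{C,b}=W\cap D_b(C)$ for each cluster $C$. Consider a block of height $n$ with root in $C$ and leaves in $W$. Its profile consists of the level that contains $C$, followed by the common profile of its halves. One half has its leaves in $W_{C,0}$ and the other in $W_{C,1}$. Therefore
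\begin{align*}
f_n(W)&\le\sum_C\min\{f_{n-1}(W_{C,0}),\,f_{n-1}(W_{C,1})\}\\
&\le\sum_C\min\{|W_{C,0}|^2,\,|W_{C,1}|^2\}
\le\sum_C|W_{C,0}|\cdot|W_{C,1}|\le|W|^2 .
\end{align*}
The last step holds because the sets $W_{C,0}\times W_{C,1}$ are pairwise disjoint subsets of $W\times W$, by Lemma~\ref{lem:clusters}(1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clusters}]
(1) Suppose that the products for $C$ and $C'$ intersect. Then, for each $b$, some element of $C$ is $b$-adjacent to some element of $C'$. So $C\cup C'$ is doubly connected, and $C=C'$ by maximality.

(2) A homomorphism $h$ maps $D_b(z)$ into $D_b(h(z))$. Hence it preserves $b$-adjacency, and maps doubly connected sets onto doubly connected sets. It preserves $S$ too, so it preserves $\sim$.

(3) Clusters are the common connected components of two graphs, and these are found by a standard refinement (see, for example, \cite{HPR}). Compute both adjacency relations and start from the partition with one part. While some part is disconnected in one of the two graphs, replace it by its components in that graph. No doubly connected set is ever split, and at the end all parts are doubly connected. So the final parts are the clusters, and the levels follow by a transitive closure.

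(4) The relation $x\in D_b(z)$ is MSO-definable, and hence so is $b$-adjacency. A non-empty set $Z$ is doubly connected if and only if, for each $b$, every partition of $Z$ into two non-empty sets separates some $b$-adjacent pair. Two elements are in the same cluster if and only if some doubly connected set contains both. A transitive closure now defines $\sim$.
\end{proof}

We also need to know that clusters do not identify anything in the intended structures. Call $\str I$ a \emph{forest} if $E$ has no directed cycle and, for every $y$, there is at most one pair $(z,b)$ with $E_b(z,y)$. Nothing is required of the other relations.

\begin{lemma}\label{lem:forest}
In a forest, $D_0(z)\cap D_1(z)=\emptyset$ for every $z$, and all clusters are singletons.
\end{lemma}

\begin{proof}
There is at most one directed walk from one element to another, and the labels of its edges are unique. This gives the first statement. It also shows that if two distinct elements are $b$-adjacent, then one lies in the set $D_b$ of the other, since the ancestors of a common descendant form a path.

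Let $Z$ be doubly connected, and choose $z\in Z$ with no proper ancestor in $Z$. Fix $b$ and put $Z_b=Z\cap(\{z\}\cup D_b(z))$. Suppose that $y\in Z_b$ is $b$-adjacent to some $y'\in Z$ with $y'\ne y$. If $y'\in D_b(y)$, then $y'\in D_b(z)$. Otherwise $y'$ is a proper ancestor of $y$. As it is not a proper ancestor of $z$, it lies on the path from $z$ to $y$. In both cases $y'\in Z_b$. By connectivity, $Z_b=Z$. This holds for both values of $b$, so $Z\setminus\{z\}\subseteq D_0(z)\cap D_1(z)=\emptyset$.
\end{proof}

\section{Classes of tame structures}\label{sec:tame}

In this section we associate a CSP to a set of words and analyze its complexity.

\subsection{Tameness}

A finite $\Sigma$-structure $\str I$ is \emph{tame} if it satisfies three conditions:
\begin{enumerate}\itemsep=0pt
\item[(T1)] The digraph on the levels that has an edge from $[z]$ to $[y]$ whenever $E(z,y)$ holds has no directed cycle, and in particular no loop.
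\item[(T2)] $D_0(z)\cap D_1(z)=\emptyset$ for every element $z$.
\item[(T3)] If blocks $t$ and $t'$, not necessarily distinct, have the same root and the same profile, and spell $w$ and $w'$ respectively, then $w=w'$.
\end{enumerate}
Let $\Words(\str I)$ be the set of words spelled by blocks whose root is in $T$. For $K\subseteq\bits^*$, let $\Cc_K$ be the class of tame structures $\str I$ with $\Words(\str I)\subseteq K$. It contains every finite structure whose relations are all empty.

\begin{example}\label{ex:tame}
The structure $\str T_w$ is a forest. By Lemma~\ref{lem:forest} it satisfies (T2), and its levels are the sets $\bits^i$. This gives (T1). A block is determined by its root and its height, and no element is in both $P_0$ and $P_1$, so (T3) holds. The only block with root $\varepsilon$ that spells a word is the identity. Hence $\Words(\str T_w)=\{w\}$, and $\str T_w\in\Cc_K$ if and only if $w\in K$. \qed
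\end{example}

\begin{lemma}\label{lem:closed}
For every $K$, the class $\Cc_K$ is closed under inverse homomorphisms and disjoint unions.
\end{lemma}

\begin{proof}
Let $h$ be a homomorphism from $\str I$ to $\str J$. By Lemma~\ref{lem:clusters}(2), it induces a homomorphism between the digraphs on the levels, so a failure of (T1) in $\str I$ gives one in $\str J$. The same is true of (T2), since $h$ maps $D_b(z)$ into $D_b(h(z))$. If $t$ is a block that spells $w$, then so is $h\circ t$, and composition with $h$ preserves equality of roots and equality of profiles. So a failure of (T3) passes to $\str J$ as well, and $\Words(\str I)\subseteq\Words(\str J)$. Thus $\str J\in\Cc_K$ implies $\str I\in\Cc_K$.

In a disjoint union, elements of different summands are neither $b$-adjacent nor related by $S$ or $E$. Its clusters, levels and blocks are therefore those of the summands, and each condition can be checked in the summands separately.
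\end{proof}

\subsection{Listing the words}

\begin{theorem}\label{thm:list}
There is a polynomial-time algorithm that decides whether a given $\Sigma$-structure $\str I$ is tame and, if it is, lists $\Words(\str I)$.
\end{theorem}

\begin{proof}
Let $\str I$ have $N$ elements. Compute the levels by Lemma~\ref{lem:clusters}(3), and reject unless (T1) and (T2) hold. If $t$ is a block of height $n$ and $u,v\in\bits^n$ are distinct, then $t(u)\ne t(v)$, by (T2) at the image of their longest common prefix. So every block has height at most $\log_2N$.

Let $\Omega_n(z)$ be the set of pairs $(\pi,w)$ such that some block of height $n$, with root $z$ and profile $\pi$, spells $w$. The set $\Omega_0(z)$ consists of the pairs $(([z]),b)$ with $P_b(z)$. For $n\ge1$, the set $\Omega_n(z)$ consists of the pairs $(([z],\pi),w_0w_1)$ for which there are $y_0$ and $y_1$ with
\[
E_b(z,y_b)\quad\text{and}\quad(\pi,w_b)\in\Omega_{n-1}(y_b)\qquad\text{for } b=0,1 .
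\]
Indeed, the halves of a block provide such data. Conversely, two blocks with the same profile and with roots $y_0$ and $y_1$ as above are the halves of a block with root $z$.

For $n=0,1,\ldots,\lfloor\log_2N\rfloor$ in turn, compute all the sets $\Omega_n(z)$, and reject if one of them contains two distinct pairs with the same profile. This happens at some stage if and only if (T3) fails. If stage $n$ does not reject, then $|\Omega_n(z)|\le N^2$ for each $z$ by Theorem~\ref{thm:count}. The stage then has at most $N^3$ entries in total, each with a word of length at most $N$. So the next stage can be computed in polynomial time, by trying every element $z$ with every pair of entries. If no stage rejects, output the words that occur in the sets $\Omega_n(z)$ with $z\in T$.
\end{proof}

\section{Classes defined by monadic sentences}\label{sec:mso}

Fix a language $L$ in PH. Let $\hat L$ consist of the words $x10^j$ with $x\in L$ and $j\ge0$, together with the words $0^j$ for $j\ge1$. Then $\hat L$ is in PH, so it is defined by a second-order sentence $\psi$. Let $k\ge1$ bound the arities of the relation variables of $\psi$.

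We identify a string $u\in\bits^{k\ell}$ with a $k$-tuple $(u^1,\ldots,u^k)$ of strings of length $\ell$ by interleaving: the $i$-th bit of $u^j$ is bit number $(i-1)k+j$ of $u$. For a word $w$ of length $2^{k\ell}$, let $\diag(w)$ be the word of length $2^\ell$ whose letter at $a\in\bits^\ell$ is $w_{(a,\ldots,a)}$. Define
\begin{equation}\label{eq:K}
K=\{w:\text{if }|w|=2^{k\ell}\text{ for some }\ell\ge0\text{, then }\diag(w)\in\hat L\}.
\end{equation}

\subsection{Reading a block}

\begin{proposition}\label{prop:mso}
For $K$ as in \eqref{eq:K}, the class $\Cc_K$ is definable in MSO.
\end{proposition}

\begin{proof}
We have MSO formulas for $x\in D_b(z)$ and for $\sim$. They express (T2) directly. Condition (T1) fails if and only if there is a non-empty set $Z$ such that every $z\in Z$ has an $E$-successor that is $\sim$-equivalent to an element of $Z$. So we may assume from now on that (T1) and (T2) hold.

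Write $z\prec x$ for $x\in D_0(z)\cup D_1(z)$. By (T1) this is a strict partial order. The image of a block may carry edges besides those of the tree, but the next claim shows that they do not obscure it.

\begin{claim}\label{claim:shape}
Every block $t$ is injective. Moreover, $t(u)\sim t(v)$ if and only if $|u|=|v|$, and $t(v)\in D_b(t(u))$ if and only if $ub$ is a prefix of $v$.
\end{claim}

\begin{proof}
The profile of $t$ is a walk in the digraph on the levels, so its entries are distinct by (T1). This gives the statement about $\sim$. Distinct strings of the same length have distinct images by (T2), so $t$ is injective.

If $ub$ is a prefix of $v$, then clearly $t(v)\in D_b(t(u))$. Conversely, suppose that $t(v)\in D_b(t(u))$. If $v$ is a prefix of $u$, possibly equal to it, then $E$ has a directed cycle, against (T1). If neither string is a prefix of the other, let $p$ be their longest common prefix. Then $t(v)$ is reached from $t(p)$ through both children, against (T2). So $v$ extends $u0$ or $u1$, and by (T2) at $t(u)$ it extends $ub$.
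\end{proof}

In particular a block is determined by its image, and we identify the two. We call $u$ the \emph{address} of $t(u)$, and $|u|$ its \emph{depth}.

\begin{claim}\label{claim:block}
There is an MSO formula that holds of a set $X$ if and only if $X$ is a block.
\end{claim}

\begin{proof}
The \emph{children} of $x\in X$ are the $\prec$-minimal elements of $\{y\in X:x\prec y\}$. The formula states the following:
\begin{enumerate}\itemsep=0pt
\item $X$ has a $\prec$-least element, and the predecessors in $X$ of each element of $X$ are linearly ordered.
\item Each $x\in X$ has either no children, or exactly two children $y_0$ and $y_1$, with $E_0(x,y_0)$ and $E_1(x,y_1)$.
\item If $x,x'\in X$, not necessarily distinct, satisfy $x\sim x'$ and $x$ has children, then $x'$ has children too, and all children of $x$ and $x'$ lie in one level.
\end{enumerate}
Blocks satisfy these conditions by Claim~\ref{claim:shape}. Conversely, the first two conditions make $X$ a binary tree whose edges are $E_0$-edges and $E_1$-edges. By the third and induction on depth, its elements of any one depth lie in one level, and either all of them or none of them have children. So $X$ is a block.
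\end{proof}

\begin{claim}
Condition (T3) is expressible in MSO.
\end{claim}

\begin{proof}
Two blocks $X$ and $X'$ have the same profile if and only if they meet the same levels, because a walk in an acyclic digraph is determined by its set of vertices. In that case, elements $z\in X$ and $z'\in X'$ have the same depth if and only if $z\sim z'$. So leaves $x\in X$ and $x'\in X'$ have the same address if and only if there are no $z\in X$, $z'\in X'$ and $b$ with
\[
z\sim z',\qquad x\in D_b(z),\qquad x'\in D_{1-b}(z').
\]
Now (T3) fails if and only if there are blocks $X$ and $X'$ with the same root and profile, all of whose leaves lie in $P_0\cup P_1$, and leaves $x\in X\cap P_0$ and $x'\in X'\cap P_1$ with the same address.
\end{proof}

Assume now that the structure is tame. A block whose leaves all lie in $P_0\cup P_1$ then spells exactly one word, and the letter at a leaf is $1$ if and only if the leaf is in $P_1$.

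\begin{claim}\label{claim:test}
There is an MSO formula that holds of such a block $X$ if and only if the word $w$ that it spells belongs to $K$.
\end{claim}

\begin{proof}
The depth of an element modulo $k$ is definable, by colouring $X$ cyclically from the root along the child relation. So we can test whether the height of $X$ is a multiple of $k$. If it is not, then $w\in K$. Suppose that the height is $k\ell$, and write $(x^1,\ldots,x^k)$ for the address of a leaf $x$.

For $1\le i\le j\le k$ we define the relation $x^i=y^j$ between leaves; the case $i>j$ is symmetric. For $z,z'\in X$, the depth of $z'$ exceeds that of $z$ by exactly $j-i$ if and only if $z'$ is $\sim$-equivalent to an element reached from $z$ by $j-i$ steps of the child relation. Also, if $z\in X$ has depth $d$ and $z\prec x$, then bit number $d+1$ of the address of $x$ is the $b$ with $x\in D_b(z)$. Hence $x^i=y^j$ holds if and only if there are no $b$ and $z,z'\in X$ such that the depth of $z$ is $i-1$ modulo $k$, the depth of $z'$ exceeds it by $j-i$, and $x\in D_b(z)$ and $y\in D_{1-b}(z')$.

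We can now interpret the word $\diag(w)$. Its positions are the leaves $x$ with $x^1=\cdots=x^k$. Position $x$ precedes position $y$ if $x\in D_0(z)$ and $y\in D_1(z)$ for some $z\in X$. Its letters are given by $P_1$. Translate $\psi$ through this interpretation as follows. First-order variables range over positions. Each relation variable $R$ of arity $r\le k$ becomes a variable $Y_R$ that ranges over sets of leaves of $X$, and an atom $R(x_1,\ldots,x_r)$ becomes
\[
\exists y\in Y_R\ \bigwedge_{j=1}^r y^j=x_j^1 .
\]
Every $k$-tuple of strings of length $\ell$ is the address of a leaf. So, as $Y_R$ varies, this formula defines exactly the $r$-ary relations on the positions. The translation is an MSO formula, and it holds if and only if $\diag(w)\in\hat L$.
\end{proof}

The sentence for $\Cc_K$ states (T1), (T2) and (T3), and that the formula of Claim~\ref{claim:test} holds of every block with root in $T$ and leaves in $P_0\cup P_1$.
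\end{proof}

\subsection{Digraphs}\label{sec:digraphs}

Assign distinct odd primes $p_R$ to the six symbols $R$ of $\Sigma$. Call a vertex of a digraph a \emph{$p$-vertex} if it lies on a closed directed walk of length $p$. For a digraph $\str G$, let $\Gamma(\str G)$ be the following $\Sigma$-structure on its vertices. For binary $R$, the pair $(x,y)$ is in $R$ if $x$ and $y$ are $2$-vertices and there are edges $x\to c\to y$ for some $p_R$-vertex $c$. For unary $R$, the vertex $x$ is in $R$ if it is a $2$-vertex with an edge to some $p_R$-vertex. These definitions are first-order, they are preserved by homomorphisms, and $\Gamma$ commutes with disjoint unions.

In the other direction, let $\Lambda(\str I)$ be the digraph obtained from the domain of $\str I$ as follows. For each element $x$, add a fresh vertex that forms a directed $2$-cycle with $x$. For each tuple in each relation $R$, add a fresh directed cycle of length $p_R$ and choose a vertex $c$ on it. Add the edges $x\to c\to y$ if the tuple is $(x,y)$, and the edge $x\to c$ if it is $(x)$.

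\begin{lemma}\label{lem:digraph}
If $E\cup S$ has no directed cycle in $\str I$, then $\Gamma(\Lambda(\str I))$ consists of $\str I$ together with elements that occur in no relation.
\end{lemma}

\begin{proof}
By the assumption, the strong components of $\Lambda(\str I)$ are the added cycles. Their lengths are prime. So for a prime $p$, the $p$-vertices are the vertices of the added cycles of length $p$. The only edges between $2$-vertices and $p_R$-vertices are those added for the tuples in $R$, and each tuple has its own vertex $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be as in \eqref{eq:K}, and let $\Dd$ be the class of finite digraphs $\str G$ with $\Gamma(\str G)\in\Cc_K$. It contains the one-vertex digraph without edges, and excludes the one-vertex digraph with a loop. It is MSO-definable by Proposition~\ref{prop:mso}, and closed under inverse homomorphisms and disjoint unions by Lemma~\ref{lem:closed}. By Theorem~\ref{thm:bkr}, $\Dd=\csp(\str H)$ for some $\omega$-categorical digraph $\str H$. By Lemmas~\ref{lem:closed} and~\ref{lem:digraph}, whenever $E\cup S$ is acyclic in $\str I$ we have
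\begin{equation}\label{eq:transfer}
\Lambda(\str I)\in\Dd\iff\str I\in\Cc_K .
\end{equation}

We first reduce $L^\wedge$ to $\Dd$. Given a word $x$, let $\ell$ be least with $2^\ell>|x|$. Let $w$ be the word of length $2^{k\ell}\le(2|x|+1)^k$ with $\diag(w)=x10\cdots0$ and with zeros off the diagonal. The relation $E\cup S$ is acyclic in $\str T_w$. By \eqref{eq:transfer} and Example~\ref{ex:tame},
\[
\Lambda(\str T_w)\in\Dd\iff w\in K\iff x\in L .
\]
Map a list of words to the disjoint union of these digraphs and one isolated vertex.

For the converse, fix a word $x_0\notin L$. Given $\str G$, run the algorithm of Theorem~\ref{thm:list} on $\Gamma(\str G)$. If that structure is not tame, output the list $(x_0)$. Otherwise output the list of all $x$ such that $\diag(w)=x10\cdots0$ for some $w\in\Words(\Gamma(\str G))$ whose length is of the form $2^{k\ell}$. By the definitions of $K$ and $\hat L$, all entries of the list belong to $L$ if and only if $\Words(\Gamma(\str G))\subseteq K$.
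\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intermediate}]
If $\mathrm P\ne\mathrm{NP}$, there is a language $L\in\mathrm{NP}\setminus\mathrm P$ that is not NP-hard under Turing reductions \cite{Ladner}. The language $L^\wedge$ belongs to NP and is Turing equivalent to $L$. Both properties pass to the CSP given by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Optimality}\label{sec:optimal}

Neither the restriction to PH nor the passage from $L$ to $L^\wedge$ can be removed from Theorem~\ref{thm:main}.

\begin{corollary}
Let $L$ be a language other than $\emptyset$ and $\bits^*$.
\begin{enumerate}\itemsep=0pt
\item $L$ is Turing equivalent to an MSO-definable CSP if and only if $L\in\mathrm{PH}$.
\item $L$ is many-one equivalent to an MSO-definable CSP if and only if $L\in\mathrm{PH}$ and $L^\wedge\le_m L$.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions are sufficient by Theorem~\ref{thm:main}. Membership in PH is necessary because PH contains every MSO-definable class and is closed under Turing reductions. Finally, a disjoint union belongs to a CSP if and only if all its summands do. So if $L$ is many-one equivalent to $\csp(\str B)$, then $L^\wedge\le_m\csp(\str B)\le_m L$.
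\end{proof}

It remains to locate our examples with respect to the Bodirsky--Pinsker conjecture. A structure is \emph{homogeneous} if every isomorphism between finite induced substructures extends to an automorphism. A \emph{first-order reduct} of a structure has the same domain, and relations that are first-order definable in it without parameters.

\begin{proposition}
The class $\Dd$ constructed above is not the CSP of a first-order reduct of any homogeneous structure with a finite relational signature.
\end{proposition}

We use a criterion of Atserias and Toru\'nczyk. A class of finite structures is \emph{homogenizable} if it is obtained by forgetting relations from a class, over a finite signature, that is closed under induced substructures and amalgamation. The following is Theorem~3.1 of \cite{AT}, in the case where the common substructure has empty relations.

\begin{theorem}[\cite{AT}]\label{thm:at}
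Let $\Cc$ be homogenizable. There is a bound on the size of the sets $A$ for which there are $\str B_0,\str B_1\in\Cc$, both containing $A$ and inducing empty relations on it, such that:
\begin{enumerate}\itemsep=0pt
\item no amalgam of $\str B_0$ and $\str B_1$ over $A$ belongs to $\Cc$, and
\item for every $m$ and every $\chi:\{1,\ldots,m\}^A\to\bits$, the class $\Cc$ contains the structure $\str J_\chi$ obtained from the set $A\times\{1,\ldots,m\}$ by attaching, for each $f$, a fresh copy of $\str B_{\chi(f)}$ along $a\mapsto(a,f(a))$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the proposition]
Suppose that $\Dd=\csp(\str H)$, where $\str H$ is a first-order reduct of such a structure $\str M$. Let $\Cc$ be the class of finite $\Sigma$-structures $\str I$ with $\Lambda(\str I)\in\Dd$. These are the structures with a homomorphism to $\Gamma(\str H)$ whose image consists of $2$-vertices. Expand each of them by the preimages, under any one such homomorphism, of equality and of the relations of $\str M$. The class of all these expansions is closed under induced substructures. If two expansions agree on a common part, then by homogeneity their homomorphisms can be chosen to agree on it. The union of the two homomorphisms, on the free amalgam of the two $\Sigma$-structures, then yields an amalgam of the expansions. So $\Cc$ is homogenizable. By \eqref{eq:transfer}, it agrees with $\Cc_K$ on structures in which $E\cup S$ is acyclic. All the structures built below are of this kind.

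Let $n\ge1$ and $A=\{a_0,\ldots,a_n\}$. Form $\str B_b$ from $A$ by growing a complete binary tree of height $n$, with $E_0$-edges and $E_1$-edges, from the root $a_0$. Give each node of depth $i\ge1$ an $S$-edge to $a_i$, put all leaves in $P_b$, and leave $T$ empty. In the free amalgam of $\str B_0$ and $\str B_1$ over $A$, the two trees violate (T3). So it is not in $\Cc$. It maps homomorphically to every amalgam, so none of them is in $\Cc$.

Each $\str J_\chi$ is a forest. By Lemma~\ref{lem:forest} it satisfies (T2), and each of its levels consists of one element $(a_i,j)$ and the nodes with an $S$-edge to it. Edges of $E$ increase $i$, which gives (T1). Consider a block that spells a word. If its root is not of the form $(a_0,j)$, then it is the whole subtree below that root. Otherwise its halves lie in the copies attached for some $f$ and $g$ with $f(a_0)=g(a_0)=j$. The halves have the same profile, so $f=g$. The profile of the block determines $f$, and hence the word. Thus (T3) holds, and $\str J_\chi\in\Cc$ because $T$ is empty. The case $m=1$ shows that $\str B_0,\str B_1\in\Cc$. As $n$ is arbitrary, this contradicts Theorem~\ref{thm:at}.
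\end{proof}

\section{Conclusion}

We determined the polynomial-time degrees of the CSPs that are definable in monadic second-order logic. They include every Turing degree in the polynomial hierarchy, and intermediate problems in NP unless $\mathrm P=\mathrm{NP}$. So monadic quantification and closure under inverse homomorphisms, which suffice for $\omega$-categoricity, do not suffice for the dichotomy that holds for MMSNP.

Two further restrictions seem worth studying. A CSP in the scope of the Bodirsky--Pinsker conjecture has a template that is a reduct of a homogeneous structure with a finite relational signature. It is also definable by an existential second-order sentence with a universal first-order part. We do not know whether either property alone excludes $\omega$-categorical CSPs that are intermediate in NP.

\end{document}
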